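# The Einstein relation and correlated stability for massive holographic flavor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coupled longitudinal fluctuations of a probe flavor brane at finite temperature, baryon density and quark mass. We prove the Einstein relation $D=\sigma/\chi$ conjectured by Mas, Shock and Tarrío, show that the dispersion relation is a convergent series, and obtain its $q^4$ coefficient from equilibrium data. At folds of the canonical ensemble diffusion is replaced by an instability with rate proportional to $|q|$. We then count the growing modes at every momentum and give two conditions on the background under which thermodynamic stability is equivalent to the absence of such modes. This proves the Gubser–Mitra correspondence in the longitudinal channel of the D2/D4 system for all positive masses and densities, and of the D3/D7 system in two explicit ranges.

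## 1. Introduction

For a neutral black brane the charge diffusion constant is a horizon factor times a radial integral [2]. The two factors are the conductivity $\sigma$ and the inverse susceptibility $\chi^{-1}$ [3, 4]. On a flavor brane with both quark mass and baryon density, the longitudinal gauge field mixes with the embedding and this formula no longer applies. Mas, Shock and Tarrío [1] expressed $D$ through a fluctuation that they could not integrate. They tested

$$D=\sigma/\chi,\qquad \chi=\partial n_q/\partial\mu , \tag{1.1}$$

numerically for D3/D7 and conjectured it in general. The later check for massive Dp/Dq systems in [5] is also numerical. For Einstein–Maxwell–scalar black holes, Donos, Gauntlett and Ziogas [6] derived the Einstein relation in a long-wavelength expansion and deduced that a negative susceptibility produces a growing mode.

A long-wavelength expansion cannot establish the converse, that a thermodynamically stable state has no growing mode at any momentum. The equivalence of the two kinds of stability is the Gubser–Mitra conjecture [7]. Known counterexamples [8] show that the homogeneous scalar mode must be included among the thermodynamic variables, and we include it. The question is relevant to flavor branes because D3/D7 has both folded branches and a region with $\chi<0$ [9]. Its quasinormal modes have been studied numerically [10, 11], and the analysis in [10] did not detect the charge instability.

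Here we prove (1.1) and go beyond it in three ways. We determine the next order, and the behavior where (1.1) fails. We count the growing modes at all momenta. Finally, we prove correlated stability under explicit conditions on the background. Throughout, stability means the absence of exponentially growing modes in the longitudinal channel, for perturbations constant on the wrapped sphere, in the classical probe limit.

Three ideas come from earlier work. We trade the gauge field for a scalar, as in the D2/M2 duality [12]; see [13] for the corresponding master field of a neutral brane. We decide stability through an energy functional, as in [14]. We also use a null decomposition and a maximum principle, as is done for marginally trapped and extremal surfaces [15].

Sections 2–4 set up the background, the fluctuations and the susceptibility. Section 5 treats the hydrodynamic limit and section 6 finite momentum. Section 7 applies the results to supersymmetric intersections. Two technical steps are placed in appendices.

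## 2. The holographic setup

We set $2\pi\alpha'=1$ and omit the normalization of the action, which multiplies $\sigma$ and $\chi$ equally. In the directions along which the brane extends or bends, the metric is

$$ds^2=-g_t\,dt^2+g_x\,d\vec x^{\,2}+\frac{dr^2+b^2d\theta^2}{g_t}+g_S\,d\Omega_n^2 . \tag{2.1}$$

The functions $g_t$, $g_x$ and $b^2$ depend on $r$, while $g_S$ also depends on $\theta$. All are analytic. Both $g_t$ and $b^2$ have simple zeros at $r_H$, with $g_t'(r_H)=4\pi T$. Let $W(r,\theta)>0$ be the product of the dilaton factor $e^{-\phi}$ and the volume elements of the $\vec x$ directions and the sphere. As in [1], the Wess–Zumino term does not enter this channel.

The homogeneous Lagrangian is $-W\sqrt{1+b^2\theta'^2-A_t'^2}$. Its Legendre transform at fixed density $\rho\propto n_q$ is

$$\mathcal E(\theta,\theta',\rho)=VS,\qquad V=\sqrt{W^2+\rho^2},\qquad S=\sqrt{1+b^2\theta'^2}. \tag{2.2}$$

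A background is an extremal of $\int\mathcal E\,dr$ that is regular at the horizon, where $\theta=\theta_0$. Its chemical potential is $\mu=\int_{r_H}^{r_B}\mathcal E_\rho\,dr$. Subscripts on $\mathcal E$ denote partial derivatives.

Sections 3–6 apply to any such background with a finite cutoff $r_B$. They also apply with $r_B=\infty$ to the supersymmetric intersections. For these, with $r_H=1$ and $k=7-p$,

$$g_x=r^{k/2},\quad g_t=r^{k/2}h,\quad b^2=r^2h,\quad h=1-r^{-k},\quad W=r^n\sin^n\theta . \tag{2.3}$$

Here $n=3$ for D1/D5, D2/D6, D3/D7 and D4/D8, and $n=2$ for D2/D4, D3/D5 and D4/D6. At large $r$ one has $\pi/2-\theta=O(1/r)$, and the coefficient of $1/r$ is the quark mass.

It helps to regard the embedding as a curve in the plane with metric $d\ell^2=dr^2+b^2d\theta^2$. It extremizes $\int V\,d\ell$. We write $e_\parallel$ for its unit tangent and $e_\perp$ for the unit normal pointing to larger $\theta$. With $U=\ln W$, the normal derivative of $U$ is

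$$U_\perp=\frac{U_\theta-b^2\theta'U_r}{bS}. \tag{2.4}$$

## 3. Fluctuations and the conductivity

Consider fields that depend on $(t,x,r)$. Impose the Bianchi identity with a multiplier $\varphi$ and eliminate the field strength. The Born–Infeld Lagrangian becomes [12]

$$\mathcal L=-\frac{W}{\sqrt{g_x}}\sqrt{-\det\Big(g_{ab}+\frac{b^2}{g_t}\partial_a\theta\,\partial_b\theta+\frac{g_x}{W^2}\partial_a\varphi\,\partial_b\varphi\Big)},\tag{3.1}$$

with $g_{ab}=\mathrm{diag}(-g_t,g_x,1/g_t)$. The boundary current is $(J^t,J^x)=(\partial_x\varphi,-\partial_t\varphi)$, so the background has $\varphi=\rho x$. The radial momentum conjugate to $\varphi$ is the electric field $F_{tx}$, up to sign.

Define

$$P_1=\frac{g_tg_x}{VS},\quad P_2=\frac{Vb^2}{S^3},\quad N_i=wS^2P_i,\quad M_i=\frac{S^2}{g_t^2}P_i,\quad w=\frac{W^2}{V^2g_tg_x}. \tag{3.2}$$

Note that $P_2=\mathcal E_{\theta'\theta'}$ and $N_1=\mathcal E_{\rho\rho}=SW^2/V^3$. Expanding the determinant to second order in the perturbation gives

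$$\begin{aligned}-\mathcal L={}&\mathcal E(\theta,\partial_r\theta,\partial_x\varphi)-\mathcal E_{\theta'\rho}\,\partial_x\delta\theta\,\partial_r\delta\varphi\\&+\tfrac12\big[P_1(\partial_r\delta\varphi)^2+N_2(\partial_x\delta\theta)^2-M_1(\partial_t\delta\varphi)^2-M_2(\partial_t\delta\theta)^2\big].\end{aligned}$$

The expansion of $\mathcal E$ contains $\mathcal E_{\theta'\rho}\,\partial_r\delta\theta\,\partial_x\delta\varphi$, which combines with the second term into a Jacobian. After an integration by parts, the only mixing left is $v\,\delta\theta\,\partial_x\delta\varphi$, where

$$v=\mathcal E_{\theta\rho}-(\mathcal E_{\theta'\rho})'=-\frac{2\rho W^2b}{V^3}\,U_\perp . \tag{3.3}$$

The last equality uses the background equation $(Vb^2\theta'/S)'=SV_\theta$.

Now put $\delta\varphi=\Phi(r)e^{\lambda t}\sin qx$ and $\delta\theta=\Psi(r)e^{\lambda t}\cos qx$, with $\lambda=-i\omega$. The equations of motion are

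$$\begin{aligned}-(P_1\Phi')'+(q^2N_1+\lambda^2M_1)\Phi+qv\Psi&=0,\\ K\Psi+(q^2N_2+\lambda^2M_2)\Psi+qv\Phi&=0,\end{aligned}\tag{3.4}$$

where

$$K\Psi=-(P_2\Psi')'+Q\Psi,\qquad Q=\mathcal E_{\theta\theta}-(\mathcal E_{\theta\theta'})' .$$

Unlike the system in [1], this one is symmetric, has no derivative mixing, and is polynomial in $\lambda$ and $q$.

We call a solution *normalizable* if it sources neither the electric field nor the mass. This means $P_1\Phi'\to0$ and $\Psi\to0$ at $r_B$, with finite energy if $r_B=\infty$. We call it *ingoing* if it is $e^{-\lambda z}$ times a function analytic at $r_H$, where

$$z=\int_r^{r_B}\frac{S\,dr}{g_t}$$

runs from $0$ at the boundary to $\infty$ at the horizon. A quasinormal mode has both properties.

In the coordinate $z$ the kinetic operators are $\partial_z\sigma^{-1}\partial_z$ and $\partial_z\eta\,\partial_z$, with

$$\sigma(r)=\frac{V}{g_x},\qquad \eta(r)=\frac{Vb^2}{g_tS^2}. \tag{3.5}$$

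Both have finite positive horizon values. The value $\sigma_H$ is the DC conductivity found in [1, 16], written in our notation.

Appendix A shows that the ingoing and the normalizable solutions each form a two-dimensional space. They have bases $I_i$ and $B_j$ holomorphic in $(\lambda,q)$ for $\mathrm{Re}\,\lambda>-2\pi T$. The Wronskian

$$\mathcal W(u,\tilde u)=\sum_iP_i\,(u_i'\tilde u_i-u_i\tilde u_i')$$

of two solutions is constant, and it vanishes when both are normalizable. The quasinormal frequencies are therefore the zeros of

$$\Delta(\lambda,q)=\det\mathcal W_{ij},\qquad \mathcal W_{ij}=\mathcal W(I_i,B_j). \tag{3.6}$$

## 4. The susceptibility

The operator $K$ is the Hessian of the free energy at fixed density and mass. We write $K[\Psi]=\int(P_2\Psi'^2+Q\Psi^2)\,dr$. We say that a background is at a *fold* if $K$ has a regular normalizable zero mode. Equivalently, the mass is stationary with respect to $\theta_0$ at fixed $\rho$.

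Away from folds we can vary $\rho$ at fixed mass. The derivative $\theta_\rho$ of the embedding is regular and normalizable. Differentiating the background equation gives

$$K\theta_\rho=-v . \tag{4.1}$$

Next differentiate $\mu=\int\mathcal E_\rho\,dr$ and integrate by parts. The boundary term $\mathcal E_{\theta'\rho}\theta_\rho$ vanishes at both ends, so

$$\chi^{-1}=\nu(r_H),\qquad \nu(r)\equiv\int_r^{r_B}(N_1+v\theta_\rho)\,dr . \tag{4.2}$$

By (4.1) this can also be written as

$$\chi^{-1}=\int N_1\,dr-K[\theta_\rho]. \tag{4.3}$$

We call the background *thermodynamically stable* if $K>0$ and $\chi^{-1}\ge0$. The first condition is stability at fixed density, and the second is stability against changes of density.

## 5. Charge diffusion

At $q=0$ the equations decouple, and we choose the bases so that $\mathcal W_{ij}$ is diagonal there. At $\lambda=q=0$ the solution $e_1=(1,0)$ is both regular and normalizable. At a fold the same is true of $e_2=(0,J)$, where $J$ is the zero mode.

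Suppose that $I_i=e_i$ and $B_j=e_j$ at the origin. To first order in $(\lambda,q)$,

$$\mathcal W_{ij}=\mathcal W(\delta I_i,e_j)+\mathcal W(e_i,\delta B_j).$$

We evaluate the right side as $z\to\infty$. Since $\delta I_i=-\lambda z\,e_i+\text{regular}$, the first term is a horizon term proportional to $\lambda$. The second vanishes at the boundary, and by (3.4) its radial derivative involves only the mixing $qv$. Hence

$$\mathcal W_{ij}=\lambda\; e_i^T\begin{pmatrix}\sigma^{-1}&0\\0&\eta\end{pmatrix}e_j\bigg|_{r_H}+q\int v\;e_i^T\begin{pmatrix}0&1\\1&0\end{pmatrix}e_j\,dr+\text{second order}. \tag{5.1}$$

### 5.1 Away from folds

Here $\mathcal W_{22}(0,0)\neq0$, and (5.1) gives $\partial_\lambda\Delta(0,0)=\mathcal W_{22}(0,0)/\sigma_H\neq0$. By the implicit function theorem there is exactly one quasinormal frequency near the origin. Both it and its mode are analytic in $q$. The symmetry $(q,\Psi)\to(-q,-\Psi)$ then gives convergent expansions

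$$\lambda=-Dq^2-D_4q^4+\dots,\quad \Phi=1+q^2\Phi_2+q^4\Phi_4+\dots,\quad \Psi=q\Psi_1+q^3\Psi_3+\dots$$

The ingoing condition implies that each Taylor coefficient of $\partial_z\Phi+\lambda\Phi$ and of $\partial_z\Psi+\lambda\Psi$ vanishes exponentially as $z\to\infty$.

At order $q$ we have $K\Psi_1=-v$ with $\Psi_1$ regular and normalizable. Therefore

$$\Psi_1=\theta_\rho .$$

This identifies the fluctuation left undetermined in [1]. At order $q^2$, integrating the first equation of (3.4) from the boundary gives $\partial_z\Phi_2=\sigma\nu$. The horizon condition $\partial_z\Phi_2\to D$ then yields $D=\sigma_H\nu(r_H)$, which is (1.1).

At the next two orders,

$$K\Psi_3=-N_2\theta_\rho-v\Phi_2,\qquad \partial_z\Psi_3\to D\,\theta_\rho(r_H),$$

$$\frac{\partial_z\Phi_4}{\sigma}=\int_0^z\frac{D^2}{\sigma}\,dz+\int_r^{r_B}(N_1\Phi_2+v\Psi_3)\,dr,\qquad \partial_z\Phi_4-D\Phi_2\to D_4 .$$

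We do not need to find $\Psi_3$. Green's identity and (4.1) give, as $r\to r_H$,

$$\int_r^{r_B}v\Psi_3\,dr=\int_r^{r_B}(N_2\theta_\rho^2+v\theta_\rho\Phi_2)\,dr-D\eta_H\theta_\rho(r_H)^2+o(1).$$

The terms containing $\Phi_2$ now add up to $\int_0^z\Phi_2\,\partial_z\nu\,dz=\nu\Phi_2-\int_0^z\sigma\nu^2dz$. Since $\sigma\nu\to D$ exponentially, the term $\nu\Phi_2$ cancels against $D\Phi_2$ in the horizon condition. We have proved the following.

**Result 1.** *Away from folds there is exactly one hydrodynamic mode. Its frequency $\omega=-iDq^2-iD_4q^4+\dots$ is analytic in $q^2$ near zero, with*

$$D=\frac{\sigma_H}{\chi}, \tag{5.2}$$

$$D_4=\sigma_H\left[\int_0^\infty\Big(\frac{D^2}{\sigma}-\sigma\nu^2\Big)dz+\int_{r_H}^{r_B}N_2\theta_\rho^2\,dr-D\,\eta_H\,\theta_\rho(r_H)^2\right]. \tag{5.3}$$

As a check, take massless D3/D7 at zero density, where $\pi T=1$, $\sigma=r$, $\nu=1/(2r^2)$ and $\theta_\rho=0$. Then $D=1/2$ and

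$$D_4=\frac14\int_1^\infty\frac{dr}{r(r^2+1)}=\frac{\ln2}{8}.$$

This agrees with the dispersion relation that follows from eq. (1.11) of [17].

The membrane-paradigm expression of [1] is $D_0=\sigma_H\int N_1\,dr$ in our notation. Equation (4.3) gives its exact correction,

$$D=D_0-\sigma_HK[\theta_\rho]. \tag{5.4}$$

Thus $D\le D_0$ whenever $K>0$, with equality only if $v\equiv0$.

### 5.2 At a fold

Now (5.1) applies to all four entries. With $g=\int vJ\,dr$,

$$\Delta=\frac{\eta_HJ_H^2}{\sigma_H}\,\lambda^2-g^2q^2+\text{third order}.$$

Here $J_H\ne0$, because a regular solution is determined by its horizon value. Substitute $\lambda=q\tilde\lambda$ and apply the implicit function theorem to $\Delta/q^2$.

**Result 2.** *At a fold with $g\neq0$ there is no diffusive mode. There are two gapless modes,*

$$\omega=\pm\, i\,\frac{g}{J_H}\sqrt{\frac{\sigma_H}{\eta_H}}\;q+O(q^2), \tag{5.5}$$

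*and one of them grows.*

The density and the light scalar have to be treated together here. An effective description of the analogous coupling between sound and a light scalar is given in [18].

## 6. Finite momentum

### 6.1 Counting the growing modes

For real $q$, the system (3.4) is the eigenvalue problem, with eigenvalue $-\lambda^2$ and weights $M_i$, of the quadratic form

$$H_q=\int P_1\Phi'^2dr+K[\Psi]+2q\int v\Phi\Psi\,dr+q^2\|u\|^2, \tag{6.1}$$

where $u=(\Phi,\Psi)$ and $\|u\|^2=\int(N_1\Phi^2+N_2\Psi^2)\,dr$. By appendix A this form defines a self-adjoint operator bounded below, and it has finite index. The index is the maximal dimension of a subspace on which the form is negative.

If $\mathrm{Re}\,\lambda>0$, the ingoing solutions are exactly those that decay as $z\to\infty$. Growing quasinormal modes are therefore eigenvectors, and $\lambda$ is real. By the min–max principle their number is the index of $H_q$.

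If $\omega$ is real and nonzero, $\bar u$ is also a normalizable solution, so $\mathcal W(\bar u,u)=0$. At the horizon this Wronskian is proportional to $\omega(|\Phi|^2/\sigma_H+\eta_H|\Psi|^2)$. The ingoing amplitude must then vanish, and $u=0$.

The count is explicit at small $q$. Away from folds, the zeros of $\Delta(\lambda,0)$ with $\mathrm{Re}\,\lambda\ge0$ are $\lambda=0$ and one positive zero for each negative direction of $K$. The first is simple by section 5.1. The others are simple because $\partial_\lambda\mathcal W_{22}\propto\lambda\int M_2\Psi^2dr\neq0$ there. Growth rates are bounded uniformly for $|q|\le1$. Hence each of these zeros continues to exactly one zero at small $q$, and no others appear.

**Result 3.** *For real $q$, every quasinormal frequency with $\mathrm{Im}\,\omega\ge0$ is purely imaginary, and the number of growing modes equals the index of $H_q$. Away from folds and for small $q\ne0$, this number is the index of $K$, plus one if the mode of Result 1 grows. In particular, one is added when $\chi<0$ and not when $\chi^{-1}>0$.*

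The charge instability has rate $|D|q^2$ at small momentum. It cannot be seen at $q=0$, which is where the finite-density spectrum of [10] was computed.

### 6.2 Correlated stability

The form $H_q$ is not monotonic in $q$, so an instability could in principle begin at finite momentum. We now give conditions that exclude this. Assume throughout this subsection that $v<0$.

For $q>0$ let $\epsilon(q)$ be the lowest eigenvalue of $H_q$ relative to $\|u\|^2$. By Result 3 there is a growing mode exactly when $\epsilon(q)<0$. Appendix A shows that $\epsilon(q)>0$ at large $q$.

Replacing $(\Phi,\Psi)$ by $(|\Phi|,|\Psi|)$ does not raise $H_q$. Each component of a nonnegative minimizer is a supersolution of a scalar equation, so it is positive or identically zero. The coupling $v$ excludes the second possibility. The lowest eigenvalue is therefore simple, is differentiable in $q$, and has an eigenfunction with $\Phi,\Psi>0$.

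We consider two kinds of *threshold mode*.

- If $q>0$ and $\epsilon(q)=0$, take this eigenfunction and set $\varrho=q\Phi$ and $a=P_1\Phi'/q$.
- If $K>0$ and $\chi^{-1}=0$, set $q=0$ and $(\varrho,\Psi,a)=(1,\theta_\rho,-\nu)$. Here $\theta_\rho>0$ by (4.1), since a positive Sturm–Liouville operator has a positive Green function.

In both cases $\Psi>0$, the function $a$ vanishes at both ends, and

$$a'=N_1\varrho+v\Psi,\qquad P_1\varrho'=q^2a,\qquad (K+q^2N_2)\Psi+v\varrho=0 . \tag{6.2}$$

Define

$$\kappa=\int\Big(N_2\Psi^2-\frac{a^2}{P_1}\Big)dr=\int\frac{X^2-a^2}{P_1}\,dr,\qquad X=\frac{Wb}{VS}\,\Psi . \tag{6.3}$$

For the first kind of mode, differentiate (6.1) with respect to $q$. Then eliminate $\int v\Phi\Psi\,dr$ using the first equation of (3.4). This gives

$$\epsilon'(q)\,\|u\|^2=2q\kappa . \tag{6.4}$$

For the second kind, (5.3) gives $D_4=\sigma_H\kappa$. We now show that $\kappa>0$ under either of two conditions.

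**A curvature condition.** Put $s=W/V$ and $c=\rho/V$, so that $s^2+c^2=1$. For a unit vector $e$ in the $(r,\theta)$ plane define

$$R(e)=-\frac{b''}{b}+(\nabla_eU)^2-\nabla^2U(e,e). \tag{6.5}$$

This is the Ricci curvature of the auxiliary Lorentzian metric $W^2(-dA_t^2+d\ell^2)$ along the null vector $\partial_{A_t}+e$. The first condition is

$$R(e_\pm)\ge0\ \text{ along the embedding},\qquad e_\pm=c\,e_\parallel\mp s\,e_\perp . \tag{A}$$

Appendix B shows that $f_\pm=X\pm a$ satisfy

$$\ddot f_\pm+\big(s^2U_\parallel-2c\,\nabla_{e_\pm}U\big)\dot f_\pm-q^2wf_\pm=-R(e_\pm)\,X, \tag{6.6}$$

where a dot is $d/d\ell$. Both functions vanish at the horizon, where $b=0$, and at the boundary.

Suppose one of them were negative on a maximal interval. By (A) and $X>0$, the product of $\dot f_\pm$ with a positive integrating factor would be nonincreasing there. This is impossible for a negative function that vanishes at both ends. Hence $X\ge|a|$ everywhere.

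Near the horizon $-b''/b\simeq\frac14(r-r_H)^{-2}$ dominates (6.5), so $R>0$. A zero of $f_\pm$ in that region would be a minimum with $\ddot f_\pm<0$. The inequality $X\ge|a|$ is thus strict there, and $\kappa>0$.

**A weak-mixing condition.** The second condition is

$$\sup_r\frac{v^2}{N_1N_2}<\Lambda\equiv\inf_a\frac{\int a'^2\,dr/N_1}{\int a^2\,dr/P_1}, \tag{B}$$

where the infimum is over functions vanishing at both ends. From (6.2), $\int\varrho\,a'dr=-q^2\int a^2dr/P_1\le0$. Insert $\varrho=(a'-v\Psi)/N_1$ and use the Cauchy–Schwarz inequality. This gives

$$\Lambda\int\frac{a^2}{P_1}dr\le\int\frac{a'^2}{N_1}dr\le\int\frac{v^2\Psi^2}{N_1}dr<\Lambda\int N_2\Psi^2dr ,$$

so again $\kappa>0$.

Under either condition, (6.4) shows that $\epsilon(q)$ can cross zero only upward. The unstable momenta $q>0$ therefore form an interval $(0,q_*)$, possibly empty. Whether it is empty is decided at small $q$, where there are three cases.

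1. If $K$ has a negative direction, so does $H_q$ at small $q$.
2. If $K\ge0$ has a zero mode, that mode has no nodes. Then $g\ne0$, and Result 2 gives an instability.
3. If $K>0$, only the hydrodynamic mode can grow at small $q$. It grows when $\chi<0$ and decays when $\chi^{-1}>0$. It also decays when $\chi^{-1}=0$, because then $D_4=\sigma_H\kappa>0$.

**Result 4.** *Suppose that $v<0$ and that (A) or (B) holds. There is no growing longitudinal mode at any real momentum if and only if the background is thermodynamically stable. Otherwise the unstable momenta $q>0$ form a single bounded interval $(0,q_*)$.*

## 7. The Dp/Dq case study

We now take the backgrounds (2.3) with $\rho>0$ and $0<\theta_0<\pi/2$. We assume $k\ge n+1$, which excludes only D4/D8.

### 7.1 The sign of the mixing and a bound on $D$

Define the isotropic radius $u$ by $r^{k/2}=\cosh(\frac k2\ln u)$, so that $d\ln u=dr/b$. Put $(y_1,y_2)=(u\sin\theta,u\cos\theta)$. The embedding extremizes $\int\Gamma\,d\ell_0$, where $\ell_0$ is Euclidean length in this plane and

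$$\Gamma^2=\Big(\frac{Vb}{u}\Big)^2=\rho^2\Big(\frac bu\Big)^2+\Big(\frac{b\,r^n}{u^{n+1}}\Big)^2y_1^{2n}.$$

Both functions in parentheses on the right increase with $u$. Indeed,

$$\frac{d\ln(b\,r^n/u^{n+1})}{d\ln u}=b'+n\sqrt h-(n+1)=(1-\sqrt h)\Big[\frac{k(1+\sqrt h)}{2\sqrt h}-(n+1)\Big]>0,$$

and this also implies $b'>1$.

The momenta $p_i=\Gamma\,dy_i/d\ell_0$ vanish at the horizon and obey $dp_i/d\ell_0=\partial_i\Gamma$. The right side is positive as long as $y_1,y_2>0$. Both coordinates therefore increase along the whole embedding. In particular $y_2<m$, where $m=\lim y_2$ is the dimensionless quark mass.

The increase of $y_2$ means $b\theta'<\cot\theta$, and the background equation gives $\theta'>0$. Hence

$$0<bU_\perp=\frac nS\big(\cot\theta-\sqrt h\,b\theta'\big)\le n\cot\theta,\qquad S<\frac1{\sin\theta}. \tag{7.1}$$

By (3.3), $v<0$ for every mass and density.

The same equations bound $D_0$. Since $\partial_1\Gamma\ge ns^2\Gamma/y_1$,

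$$N_1dr=\frac{s^2\Gamma}{V^2}\,d\ell_0\le\frac{y_1\,dp_1}{nV^2}.$$

With $\beta=2^{2/k}$ we have $u\le\beta r$ and $b/u\le1/\beta$. These give $y_1\le\beta V^{1/n}$ and $V\ge\max(\rho,\beta p_1)$. Therefore

$$\int N_1dr\le\frac1n\int_0^\infty\max(\rho,p)^{\frac1n-2}\,dp .$$

Combining this with (5.4), on any branch with $K>0$,

$$D\le D_0\le\frac{2n-1}{n(n-1)}\,\frac{\sqrt{\sin^{2n}\theta_0+\rho^2}}{\rho^{(n-1)/n}} . \tag{7.2}$$

For D3/D7, $\rho$ is the parameter $\tilde d$ of [1], and (7.2) implies $2\pi TD\le\frac53\sqrt{1+\tilde d^2}\;\tilde d^{-2/3}$ for every mass. The linear growth of $D$ with $m$ reported in [1] therefore cannot occur on a stable branch. We have not identified the source of that discrepancy. We note that the derivative in $\chi$ must be taken at fixed mass, and not at fixed $\theta_0$.

### 7.2 The curvature condition and D2/D4

Let $\zeta=1/(r^k-1)$, so that $rb'/b=1+k\zeta/2$. In an orthonormal frame,

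$$-r^2\frac{b''}{b}=\frac{k(k-1)}2\zeta+\frac{k^2}4\zeta^2,\qquad r^2\nabla_r\nabla_rU=-n,$$

$$r^2\nabla_r\nabla_\theta U=-n\Big(1+\frac{k\zeta}2\Big)\sqrt{1+\zeta}\,\cot\theta,\qquad r^2\nabla_\theta\nabla_\theta U=n\Big(1+\frac{k\zeta}2-\frac{1+\zeta}{\sin^2\theta}\Big).$$

Insert these in (6.5) and complete the square. For $e=(e_r,e_\theta)$ one finds

$$\begin{aligned}r^2R(e)={}&n(n+1)\Big[\Big(1+\frac{k\zeta}{2(n+1)}\Big)e_r+\sqrt{1+\zeta}\,\cot\theta\;e_\theta\Big]^2\\&+\Big[\frac{k(k-1-2n)}2\zeta+\frac{k^2\zeta^2}{4(n+1)}\Big]e_r^2+\Big[\frac{k(k-1)-n(k-2)}2\zeta+\frac{k^2\zeta^2}4\Big]e_\theta^2 .\end{aligned}\tag{7.3}$$

Every term is nonnegative if $k\ge2n+1$. This holds for D2/D4, where $(k,n)=(5,2)$, so (A) is satisfied by all its embeddings.

### 7.3 D3/D7

For $(k,n)=(4,3)$, equation (7.3) reads

$$r^2R=12\Big[\big(1+\tfrac\zeta2\big)e_r+\sqrt{1+\zeta}\,\cot\theta\,e_\theta\Big]^2+(\zeta^2-6\zeta)e_r^2+(4\zeta^2+3\zeta)e_\theta^2 .$$

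**Light quarks.** The form is nonnegative for $\zeta\ge6$. For $\zeta<6$ the coefficient of $e_\theta^2$ is positive and the determinant is

$$2\zeta\big[8\zeta^3+18\zeta^2+33\zeta+18-6(1+\zeta)(6-\zeta)\cot^2\theta\big].$$

If $\cot^2\theta\le(1+\zeta)/2$, the bracket is at least $11\zeta^3+6\zeta^2$, which is positive.

Put $\tau=\sqrt{1+\zeta}<\sqrt7$, so that $u^4=(\tau+1)/(\tau-1)$. The condition on $\theta$ becomes $\cos^2\theta\le\tau^2/(\tau^2+2)$. Since $\cos\theta<m/u$, it holds whenever $m^4\le4/3$, because

$$3\tau^4(\tau+1)-4(\tau-1)(\tau^2+2)^2=(\tau-2)^2(4+3\tau^2-\tau^3)\ge0 .$$

Thus (A) holds for $m\le(4/3)^{1/4}\approx1.07$ at any density.

**Low density.** Suppose $\rho\le\frac13\sin^6\theta_0$. From (7.1) and $\theta\ge\theta_0$,

$$\frac{v^2}{N_1N_2}=\frac{4\rho^2r^2(bU_\perp)^2}{V^2}\le\frac{36\rho^2}{\sin^8\theta_0}\le4\sin^4\theta_0,$$

$$\frac1{N_1}\ge r^3\sin^4\theta_0,\qquad \frac1{P_1}\le\frac{\sqrt2\,r^3}{r^4-1}.$$

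For functions vanishing at $t=0,1$ one has $\int_0^1a_t^2\,dt\ge2\int_0^1a^2\,dt/[t(1-t)]$, with equality for $a=t(1-t)$. With $t=r^{-2}$ this implies

$$\int r^3a'^2dr\ge8\int\frac{r^3a^2}{r^4-1}\,dr .$$

Hence $\Lambda\ge4\sqrt2\sin^4\theta_0$, and (B) holds. This range contains every horizon angle, including those on the unstable low-density branch found numerically in [9, 10].

**Result 5.** *For positive mass and density, the conclusions of Result 4 hold for every black hole embedding of the D2/D4 system. They hold for D3/D7 if $m\le(4/3)^{1/4}$, and also if $\tilde d\le\frac13\sin^6\theta_0$.*

## 8. Conclusions

Dualizing the worldvolume gauge field reduces the longitudinal channel to the symmetric system (3.4). The embedding fluctuation that accompanies a slow density wave is then seen to be $\partial\theta/\partial\rho$. This proves the Einstein relation and determines the $q^4$ term. At folds, diffusion gives way to the linear instability (5.5).

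The same system controls all momenta. Results 1–3 hold for all seven intersections in (2.3), and for any background (2.1) with a cutoff. The equivalence of thermodynamic and dynamical stability is proved only under the hypotheses of Result 4. These cover all of D2/D4 and part of D3/D7. For heavier D3/D7 quarks $R$ can be negative, and outside the two ranges of Result 5 we have not excluded an instability that begins at nonzero momentum. By Result 3, deciding this requires only the static form $H_q$.

## Appendix A. Boundary conditions and analyticity

**The horizon.** The point $r_H$ is a regular singular point of (3.4), with exponents $\pm\lambda/4\pi T$ for both fields. The mixing is subleading there. After removing the factor $e^{-\lambda z}$, the Frobenius recursion has denominators $j(j+\lambda/2\pi T)$ with $j\ge1$. For $\mathrm{Re}\,\lambda>-2\pi T$, each horizon value in $\mathbb C^2$ therefore gives one ingoing solution, holomorphic in $(\lambda,q)$.

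**The boundary.** A finite cutoff is a regular endpoint and needs no discussion. For the backgrounds (2.3), as $r\to\infty$,

$$P_1\sim r^{k-n},\quad N_1,M_1\sim r^{-n},\quad P_2\sim r^{n+2},\quad Q\sim-nr^n,\quad N_2,M_2\sim r^{n+2-k},$$

and $v=O(r^{-n-1})$. In particular $v^2/(N_1N_2)$ is bounded. By finite energy we mean

$$\int^\infty\big(P_1|\Phi'|^2+N_1|\Phi|^2+P_2|\Psi'|^2+r^n|\Psi|^2\big)dr<\infty .$$

This excludes the mass source $\Psi\sim1/r$, and it implies $r\Psi\to0$.

For finite-energy functions on $r>r_1$ that vanish at $r_1$, the Hardy and Cauchy–Schwarz inequalities give

$$\int r^{n+2}|\Psi'|^2dr\ge\frac{(n+1)^2}4\int r^n|\Psi|^2dr,\qquad \int N_1|\Phi|^2dr\le Cr_1^{2-k}\int P_1|\Phi'|^2dr .$$

Also $\int N_2|\Psi|^2dr\le Cr_1^{2-k}\int r^n|\Psi|^2dr$. We have $(n+1)^2/4>n$ and $k>2$. For $(\lambda,q)$ in a bounded set and $r_1$ large, the form associated with (3.4) is therefore coercive on these functions.

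By the Lax–Milgram lemma, each value of $u(r_1)$ determines a unique finite-energy weak solution, holomorphic in the parameters. Functions with $\Phi$ constant and $\Psi=0$ near infinity are dense in the energy space. The weak formulation is thus equivalent to (3.4) together with $P_1\Phi'\to0$. It also shows that Green's identity has no boundary term at infinity. Continuing these solutions inward gives the basis $B_j$.

**The quadratic form.** Near the horizon $P_i\sim r-r_H$ up to constants, while $N_i$, $Q$ and $v$ are bounded. Together with the estimates above, this shows that $H_q$ is closed and bounded below with either set of weights, $M_i$ or $N_i$. The lower bound is uniform for bounded $q$.

The finite-energy space embeds compactly in the space with norm $\|u\|$. At infinity this follows from the factors $r_1^{2-k}$. At the horizon it is the Rellich theorem for radial functions on a disk. Hence $H_q$ has discrete spectrum relative to $\|u\|^2$, and finite index. The bound on $v$ gives $\epsilon(q)\ge q^2-Cq-C'$.

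Finally, $\int dr/P_i$ diverges at $r_H$. Functions that vanish near the horizon are therefore dense in the form domain for either set of weights, and the index is the same for both.

## Appendix B. Derivation of (6.6)

Let $\xi=b\Psi/S$ be the normal displacement of the curve, so that $X=s\xi$. Let $\Omega=\ln V$. Subscripts $\parallel$ and $\perp$ denote components of covariant derivatives. We have

$$d\Omega=s^2dU,\qquad \nabla^2\Omega=s^2\nabla^2U+2s^2c^2\,dU\otimes dU .$$

The background equation says that the geodesic curvature of the curve is $\Omega_\perp=s^2U_\perp$. Consequently

$$\dot s=sc^2U_\parallel,\quad \dot c=-s^2cU_\parallel,\quad \dot U_\parallel=U_{\parallel\parallel}+s^2U_\perp^2,\quad \dot U_\perp=U_{\parallel\perp}-s^2U_\parallel U_\perp . \tag{B.1}$$

The standard second variation of the weighted length $\int V\,d\ell$ is

$$K[\Psi]=\int V\Big[\dot\xi^2-\Big(-\frac{b''}b+\Omega_\perp^2-\Omega_{\perp\perp}\Big)\xi^2\Big]d\ell$$

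for compactly supported variations. This determines the operator $K$ in terms of $\xi$.

By (3.3), the first two equations of (6.2) read

$$\varrho=\frac V{s^2}\,\dot a+2\rho\,U_\perp\xi,\qquad \dot\varrho=q^2w\,\frac V{s^2}\,a .$$

Eliminating $\varrho$ from these and from the third equation gives

$$\ddot a+(s^2-2c^2)U_\parallel\dot a+2cs^2\frac{d}{d\ell}(U_\perp\xi)=q^2wa,$$

$$\ddot\xi+s^2U_\parallel\dot\xi+2cU_\perp\dot a+\Big(-\frac{b''}b+(s^4+2s^2c^2)U_\perp^2-s^2U_{\perp\perp}\Big)\xi=q^2w\xi .$$

Now substitute $\xi=X/s$ and use (B.1). Writing $L=\partial_\ell^2+(s^2-2c^2)U_\parallel\partial_\ell-q^2w$, we obtain

$$La+2scU_\perp\dot X-2sc\,(U_\parallel U_\perp-U_{\parallel\perp})X=0,$$

$$LX+2scU_\perp\dot a+\Big(-\frac{b''}b+c^2(U_\parallel^2-U_{\parallel\parallel})+s^2(U_\perp^2-U_{\perp\perp})\Big)X=0 .$$

Adding the first equation to the second, or subtracting it, gives (6.6).
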